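\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\title{A Short Proof of the Sub-logarithmic Bound\\ for the Brown--Erd\H{o}s--S\'os Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $f(n,v,e)$ for the largest size of an $n$-vertex $3$-uniform hypergraph in which no $v$ vertices span $e$ edges. The Brown--Erd\H{o}s--S\'os conjecture predicts that $f(n,e+3,e)=o(n^2)$ for all $e \geq 3$. Conlon, Gishboliner, Levanzov and Shapira proved this with $\lceil 26\log e/\log\log e\rceil$ in place of $3$. We give a short proof of their theorem whose only external ingredient is the hypergraph removal lemma. The proof shows that
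$$
f(n,\,e+m+\ell+1,\,e)=o(n^2) \qquad \text{whenever } m^{\ell} \geq e,
$$
so it also lowers the constant $26$ to $5$ for all $e \geq 3$, and to $1+o(1)$ for large $e$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring theme in extremal combinatorics is that a hypergraph with many edges must have small parts which are themselves rich in edges. For $r$-uniform hypergraphs, or {\em $r$-graphs}, this is measured as follows. Call a set of $e$ edges whose union has at most $v$ vertices a {\em $(v,e)$-configuration}, and let $f_r(n,v,e)$ be the greatest number of edges that an $n$-vertex $r$-graph can have while avoiding all such configurations. The study of this function goes back to Brown, Erd\H{o}s and S\'os \cite{BES1,BES2}, and the central problem about it bears their names.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os Conjecture]\label{conj:BES}
If $e \geq 3$, then $f_3(n,e+3,e)=o(n^2)$.
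\end{conjecture}

The case $e=3$ is the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}, and every other case is open. Much of the attention has therefore gone to proving $f_3(n,e+d,e)=o(n^2)$ with $d=d(e)$ as small as possible. S\'ark\"ozy and Selkow \cite{SaSe} obtained $d=2+\lfloor \log_2 e\rfloor$, and Solymosi and Solymosi \cite{SoSo} used the $3$-graph removal lemma to reach $d=4$ for $e=10$. The strongest result known for large $e$ is the theorem of Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} that
\begin{equation}\label{eq:CGLS}
f_3\left(n,\,e+\lceil 26\log e/\log\log e\rceil,\,e\right)=o(n^2) \qquad \text{for all } e \geq 3.
\end{equation}

The argument in \cite{CGLS} is long, and we are not aware of another one. The purpose of this paper is to give a short proof. Since $f_3(n,v,e)$ is non-increasing in $v$, the following statement contains \eqref{eq:CGLS}.

\begin{theorem}\label{thm:main}
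If $e \geq 3$, then
$$
f_3\left(n,\,e+\lceil 5\log e/\log\log e\rceil,\,e\right)=o(n^2).
$$
\end{theorem}

As $e \to \infty$, the proof gives the constant $1+o(1)$, compared with $6+o(1)$ in \cite{CGLS}. The same improvement passes to higher uniformities through the reduction in \cite[Proposition 1.2]{CGLS}. The proof of Theorem \ref{thm:main} borrows from \cite{CGLS} a way of iterating the removal lemma, but uses none of the results of that paper.

Several neighbouring questions have seen recent progress. Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} obtained a power saving over $n^2$ for $d=\lfloor\log_2 e\rfloor+38$. Santos and Tyomkyn \cite{ST}, and then Gishboliner and Solymosi \cite{GS}, found $(e+3,e)$-configurations in linear $3$-graphs of sufficiently high density. For lower bounds, see Kong, Shangguan and Wang \cite{KSW}.

Section \ref{sec:overview} explains the idea of the proof, states two key lemmas and deduces Theorem \ref{thm:main} from them. The lemmas are proved in Sections \ref{sec:branch} and \ref{sec:closed}. We write $[m]=\{1,\dots,m\}$ and $e_H(U)$ for the number of edges of $H$ inside $U$, and $\log$ is the natural logarithm.

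\section{Proof Overview and Proof of Theorem \ref{thm:main}}\label{sec:overview}

\subsection{Overview and the two key lemmas}

Theorem \ref{thm:main} will follow from the next statement by a choice of parameters.

\begin{lemma}\label{lem:param}
If $m \geq 2$, $\ell \geq 1$ and $3 \leq e \leq m^{\ell}$ are integers, then $f_3(n,e+m+\ell+1,e)=o(n^2)$.
\end{lemma}

The one result that we quote is the following. A {\em clique} in an $m$-graph will always mean a set of $m+1$ vertices all of whose $m$-subsets are edges.

\begin{theorem}[Hypergraph removal lemma \cite{Gowers,NRS,RSk1,RSk2}]\label{thm:removal}
Given $m \geq 2$ and $\alpha>0$, there exists $\gamma=\gamma(m,\alpha)>0$ such that any $m$-graph on $N$ vertices with at least $\alpha N^m$ pairwise edge-disjoint cliques has at least $\gamma N^{m+1}$ cliques.
\end{theorem}

In \cite{CGLS}, each application of Theorem \ref{thm:removal} glues together several copies of a configuration, while raising the number of vertices minus the number of edges by only one. Most of the work there goes into two tasks. The first is to keep the copies from overlapping too much. This leads to the notion of a nice $3$-graph, to two families of $3$-graphs grown from a $(14,10)$-configuration, and to a Ramsey argument at every step. The second is to finish with exactly $e$ edges.

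We avoid these constructions by multiplying walks. The walks are allowed to overlap in any way, and all we need is that they are distinct as sequences. At the very end we trace all of them from one new vertex. A maximality argument shows that they then lie in a tree, where distinct walks must have distinct endpoints. The same argument takes care of the exact number of edges.

Fix $m \geq 2$, and let $H$ be a $3$-graph on a vertex set $V$ which is {\em linear}, meaning that two edges share at most one vertex. If distinct vertices $u,v$ lie in an edge, let $u*v$ be its third vertex. (Viewing $H$ as a partial quasigroup in this way is standard; see \cite{Sol74}.) A set $U \subseteq V$ is {\em closed} if it is closed under $*$, that is, if no edge has exactly two vertices in $U$.

\begin{definition}\label{def:route}
A {\em route} is a sequence $x=(x_1,\dots,x_m) \in V^m$, with no two consecutive entries equal, for which the vertices
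$$
v_1=x_1, \qquad v_j=v_{j-1}*x_j \quad (2 \leq j \leq m)
$$
are all defined. The {\em end} of $x$ is $\pi(x)=v_m$.
\end{definition}

If we give the pair $uv$ the color $u*v$, then a route describes the walk $v_1,\dots,v_m$ by listing its first vertex and the colors of its steps.

\begin{observation}\label{obs:latin}
For a route $x$, the entries in any $m$ positions of $(x_1,\dots,x_m,\pi(x))$ determine the remaining entry. If these $m$ entries lie in a closed set, then so does the remaining one.
\end{observation}

\begin{proof}
It suffices to compute each entry from the others using only $*$. For $\pi(x)$ this is the definition. For $x_i$, start at $v_m=\pi(x)$ and use $v_{j-1}=v_j*x_j$ for $j>i$ to find $v_i$. If $i=1$, this is $x_1$. Otherwise, find $v_{i-1}$ from $x_1,\dots,x_{i-1}$, and then $x_i=v_{i-1}*v_i$.
\end{proof}

Thus, given a route $x$, an index $i \in [m]$ and a vertex $y$, at most one route ends at $y$ and agrees with $x$ in all positions other than $i$. When this route exists, we denote it by $x[i,y]$.

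\begin{definition}
Every route {\em branches along} the empty sequence. For $t \geq 1$, a route $x$ {\em branches along} $(y_1,\dots,y_t) \in V^t$ if, for every $i \in [m]$, the route $x[i,y_1]$ exists and branches along $(y_2,\dots,y_t)$.
\end{definition}

The first key lemma says that branching is common in dense linear $3$-graphs.

\begin{lemma}\label{lem:branch}
Given $m \geq 2$, $t \geq 0$ and $\varepsilon>0$, there exists $\delta>0$ with the following property. In every linear $3$-graph with $n$ vertices and at least $\varepsilon n^2$ edges, there are at least $\delta n^{m+t}$ pairs $(x,\mathbf{y}) \in V^m \times V^t$ such that $x$ is a route which branches along $\mathbf{y}$.
\end{lemma}

The second key lemma is elementary and makes no assumption on density.

\begin{lemma}\label{lem:closed}
Let $m \geq 2$ and $d,e \geq 1$, and let $H$ be a linear $3$-graph on at least $d$ vertices with no $(e+d+1,e)$-configuration. Then every set $S$ of at most $d$ vertices lies in a set $U$ such that:
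\begin{enumerate}
\item $U$ is closed and $|U|<e+d$.
\item For each vertex $z \notin U$, fewer than $e$ routes $x$ satisfy $x_2,\dots,x_m \in U$ and $\pi(x)=z$.
\end{enumerate}
\end{lemma}

\subsection{Deriving Lemma \ref{lem:param} from Lemmas \ref{lem:branch} and \ref{lem:closed}}

Put $d=m+\ell$, fix $\varepsilon>0$ and let $n$ be large. Suppose that some $3$-graph on an $n$-set $V$ has at least $3e\varepsilon n^2$ edges and no $(e+d+1,e)$-configuration. Every pair lies in fewer than $e$ edges, since $e$ edges through a pair span only $e+2$ vertices. Choosing edges greedily, we therefore obtain a linear subgraph $H$ with at least $\varepsilon n^2$ edges. We work in $H$ from now on.

For each set $S$ of at most $d$ vertices, fix a set $U(S)$ as in Lemma \ref{lem:closed}. Given a pair $(x,\mathbf{y}) \in V^m \times V^{\ell+1}$, write
$$
U_t=U(\{x_1,\dots,x_m,y_1,\dots,y_t\}) \qquad (0 \leq t \leq \ell).
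$$
The set $U_t$ has fewer than $e+d$ elements and does not depend on $y_{t+1}$. Hence at most $(\ell+1)(e+d)n^{m+\ell}$ pairs have $y_{t+1} \in U_t$ for some $t$. On the other hand, Lemma \ref{lem:branch} provides at least $\delta n^{m+\ell+1}$ pairs in which $x$ is a route branching along $\mathbf{y}$, where $\delta>0$ is independent of $n$. As $n$ is large, we can fix one of these pairs with
\begin{equation}\label{eq:new}
y_{t+1} \notin U_t \qquad \text{for all } 0 \leq t \leq \ell.
\end{equation}

Let $X_0=\{x\}$ and, for $1 \leq t \leq \ell$, let
$$
X_t=\{p[i,y_t] : p \in X_{t-1},\ i \in [m]\}.
$$
By the definition of branching, all these routes exist and every route in $X_t$ branches along $(y_{t+1},\dots,y_{\ell+1})$. The routes in $X_t$ have a common end. Moreover, $U_t$ is closed and contains $x_1,\dots,x_m,y_1,\dots,y_t$, so Observation \ref{obs:latin} shows successively that the routes in $X_0,X_1,\dots,X_t$ have all their entries in $U_t$.

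\begin{claim}\label{claim:inj}
For $0 \leq t \leq \ell$, the map $(p,i) \mapsto p[i,y_{t+1}]$ is injective on $X_t \times [m]$.
\end{claim}

\begin{proof}
Let $q=p[i,y_{t+1}]$. For $j \neq i$ we have $q_j=p_j \in U_t$. If also $q_i \in U_t$, then Observation \ref{obs:latin} would give $y_{t+1}=\pi(q) \in U_t$, contrary to \eqref{eq:new}. So $q$ determines $i$, as the position of its only entry outside $U_t$. It then determines $p_j$ for all $j \neq i$. Since $\pi(p)$ is the same for all $p \in X_t$, these entries determine $p$ by Observation \ref{obs:latin}.
\end{proof}

The cases $t<\ell$ of Claim \ref{claim:inj} give $|X_\ell|=m^\ell \geq e$. The case $t=\ell$ shows that the routes $p[1,y_{\ell+1}]$ with $p \in X_\ell$ are distinct. Each of them has its last $m-1$ entries in $U_\ell$ and ends at $y_{\ell+1} \notin U_\ell$. This contradicts Item 2 of Lemma \ref{lem:closed}. \qed

\subsection{Deriving Theorem \ref{thm:main} from Lemma \ref{lem:param}}

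Let $L=\log e>1$ and $R=L/\log L$. The inequality $\log s \leq s/2$, applied with $s=L$ and with $s=\sqrt{L}$, gives $R \geq 2$ and $R \geq \sqrt{L}$. Take $m=\lceil \sqrt{L}\,\rceil \geq 2$ and $\ell=\lceil 2R\rceil$. Then $\ell\log m \geq R\log L=L$, so $m^\ell \geq e$, while
$$
m+\ell+1 \leq 3R+3 \leq 5R.
$$
The theorem now follows from Lemma \ref{lem:param}. \qed

\medskip

For large $e$, one can instead take $m=\lceil L/(\log L)^2\rceil$ and $\ell=\lceil L/\log m\rceil$. Then $m^\ell \geq e$ and $m+\ell+1=(1+o(1))R$, which gives the asymptotic constant stated in the introduction.

\section{Proof of Lemma \ref{lem:branch}}\label{sec:branch}

The auxiliary hypergraph below is of the kind commonly used to deduce corner theorems from removal lemmas; see, for instance, \cite{SolEG,Gowers}. The scheme of applying Theorem \ref{thm:removal} repeatedly in one uniformity, holding the earlier vertices $y_j$ fixed, comes from \cite[Section 4]{CGLS}, where it extends the argument of \cite{SaSe}.

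We use induction on $t$. For $t=0$ we have to count routes. Delete vertices of degree less than $\varepsilon n$ one at a time, for as long as possible. Fewer than $\varepsilon n^2$ edges are lost, so a non-empty subgraph of minimum degree at least $\varepsilon n$ remains, and we build routes inside it. By linearity it has at least $\varepsilon n$ vertices, each of which can serve as $x_1$. Once $x_1,\dots,x_{j-1}$ are chosen, every edge through $v_{j-1}$ offers a vertex $x_j \notin \{v_{j-1},x_{j-1}\}$, and different edges offer different vertices. So there are at least $(\varepsilon n)^m$ routes.

Now suppose that the lemma holds for $t$ with constant $\delta$. For $\mathbf{y} \in V^t$, let $X(\mathbf{y})$ be the set of routes which branch along $\mathbf{y}$. These sets have size at most $n^m$ and their sizes add up to at least $\delta n^{m+t}$. Hence at least $\frac{\delta}{2}n^t$ sequences $\mathbf{y}$ satisfy $|X(\mathbf{y})| \geq \frac{\delta}{2}n^m$. Fix such a sequence $\mathbf{y}=(y_1,\dots,y_t)$.

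Define an $m$-graph $J$ on $m+1$ disjoint copies $V_1,\dots,V_{m+1}$ of $V$ by placing, for each $p \in X(\mathbf{y})$, a clique on the vertices
$$
p_1 \in V_1,\ \dots,\ p_m \in V_m,\ \pi(p) \in V_{m+1}.
$$
These cliques are pairwise edge-disjoint by Observation \ref{obs:latin}. Since $J$ has $(m+1)n$ vertices, Theorem \ref{thm:removal} shows that it has at least $\gamma n^{m+1}$ cliques, where $\gamma=\gamma\big(m,\frac{\delta}{2}(m+1)^{-m}\big)$.

Any clique of $J$ has exactly one vertex in each part, so we may write it as $(x_1,\dots,x_m,y)$. Its edge omitting $y$ shows that $x=(x_1,\dots,x_m)$ is a route. For each $i \in [m]$, its edge omitting $x_i$ shows that $x[i,y]$ exists and lies in $X(\mathbf{y})$. In other words, $x$ branches along $(y,y_1,\dots,y_t)$. Summing over the choices of $\mathbf{y}$, we obtain the lemma for $t+1$ with constant $\gamma\delta/2$. \qed

\section{Proof of Lemma \ref{lem:closed}}\label{sec:closed}

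Our choice of $U$ is a bounded analogue of the self-sufficient closure in Hrushovski's construction \cite{Hru}, which is also governed by the quantity $|U|-e_H(U)$. The analysis of the graph $\Gamma$ below is close to the component lemma of Gishboliner and Solymosi \cite{GS}, who consider this graph when $U$ is a single edge.

By assumption, every set of at most $e+d+1$ vertices spans fewer than $e$ edges. Let $U \supseteq S$ be a largest set satisfying
\begin{equation}\label{eq:max}
|U| \leq e+d \qquad \text{and} \qquad e_H(U) \geq |U|-d.
\end{equation}
Every $d$-set containing $S$ satisfies \eqref{eq:max}, so $U$ exists and $|U| \geq d$. Also, $|U| \leq e_H(U)+d<e+d$. If an edge had exactly two vertices in $U$, then adding its third vertex to $U$ would preserve \eqref{eq:max}. So $U$ is closed, and Item 1 holds.

Let $\Gamma$ be the graph on $V \setminus U$ in which $u$ and $v$ are adjacent when $u*v$ is defined and lies in $U$. Distinct edges of $\Gamma$ come from distinct edges of $H$, each with exactly one vertex in $U$. Thus, for every $K \subseteq V \setminus U$,
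\begin{equation}\label{eq:count}
e_H(U \cup K) \geq |U|-d+e_\Gamma(K).
\end{equation}

We claim that every component of $\Gamma$ is a tree with at most $e$ vertices. Suppose that some component has at least $e+d+1-|U|$ vertices, and take a connected set $K$ of exactly this size inside it. Then $e_\Gamma(K) \geq |K|-1$, so by \eqref{eq:count} the $e+d+1$ vertices of $U \cup K$ span at least $e$ edges, which is impossible. Therefore every component $K$ satisfies $|U \cup K| \leq e+d$, and in particular $|K| \leq e$. If a component $K$ contained a cycle, then $e_\Gamma(K) \geq |K|$, and by \eqref{eq:count} the set $U \cup K$ would satisfy \eqref{eq:max}. This contradicts the maximality of $U$ and proves the claim.

Finally, let $z \notin U$, let $x$ be a route with $x_2,\dots,x_m \in U$ and $\pi(x)=z$, and let $v_1,\dots,v_m$ be as in Definition \ref{def:route}. No $v_j$ lies in $U$, since otherwise closedness would put $v_{j+1},\dots,v_m=z$ in $U$. So $v_1,\dots,v_m$ is a walk in $\Gamma$. It never backtracks, because $v_{j-1}=v_{j+1}$ would give $x_j=v_{j-1}*v_j=v_j*v_{j+1}=x_{j+1}$. As $\Gamma$ is a forest, this walk is the unique path from $v_1$ to $z$, and $v_1 \neq z$ because $m \geq 2$. Hence $v_1$ determines the walk, and with it the route $x$. The component of $z$ has at most $e-1$ vertices other than $z$, so Item 2 follows. \qed

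\end{document}
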